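\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:} }
\newcommand{\lb}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Orthogonal and symplectic integrals, symmetric determinantal
and Pfaffian rings, and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The Hilbert series of a standard graded algebra $R$ has the form
$$
\Hilb_R(q)=\frac{h_0+h_1q+\dots+h_pq^p}{(1-q)^{\dim R}},\qquad h_p\neq0,
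$$
and $(h_0,\dots,h_p)$ is called the $h$-vector of $R$. Stanley
\cite{St} conjectured in 1989 that the $h$-vector of a Cohen--Macaulay
domain is log-concave. This fails in that generality \cite{NR}, but the
question remains for the classical examples, and Conca and Herzog
\cite{CH} raised it for determinantal rings. Classical invariant theory
provides three families of these, attached to the orthogonal, the
symplectic and the general linear group. The purpose of this paper is to
settle the question for the first two, the symmetric determinantal rings
and the Pfaffian rings, in every size and every rank.

The numerators of the three Hilbert series are integrals over $O(r)$,
$Sp(r)$ and $U(r)$. After inserting time variables $t=(t_1,t_2,\dots)$,
they expand in Toeplitz minors indexed by Young diagrams. These minors
obey two kinds of relations:
\begin{description}
\item[(i)] {\sl bilinear identities}, which say that adding a box in one
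row makes it easier to add a box in any other row;
\item[(ii)] {\sl linear constraints}, coming from $t_1$ and
$\partial/\partial t_1$, which control the sum over all rows.
\end{description}
Combining the two, we construct a Markov chain in which
$h_k^2-h_{k-1}h_{k+1}$ is, up to a positive factor, the probability of an
event.

\medskip
{\sl Notation}: A sequence of non-negative numbers is {\em log-concave}
if $h_k^2\geq h_{k-1}h_{k+1}$ for all $k$ and no zero lies between two
positive terms. Equivalently, $h_ih_j\geq h_{i-1}h_{j+1}$ for all
$i\leq j$, so the property survives termwise limits. We write $E_G$ for
the average with respect to the Haar probability measure on a compact
group $G$. For $r$ even, $Sp(r)\subset U(r)$ is the compact symplectic
group of $r\times r$ matrices. Partitions are identified with their Young
diagrams, $\lb'$ is the conjugate of $\lb$, and $e_i$ is the $i$th unit
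vector. An {\em interval} is a set
$[\ka,\rho]=\{\lb:\ka\subset\lb\subset\rho\}$ of partitions, with
$\ka\subset\rho$. It is closed under union and intersection of diagrams.

\begin{theorem}\label{rings}
Let $K$ be a field, $X$ a matrix of indeterminates and $R=K[X]/I$, where
\begin{description}
\item[(i)] $X$ is symmetric of size $n$, and $I$ is generated by the
minors of size $r+1$, with $1\leq r\leq n-1$; or
\item[(ii)] $X$ is alternating of size $n$, and $I$ is generated by the
Pfaffians of size $r+2$, with $r$ even and $2\leq r\leq n-2$; or
\item[(iii)] $X$ is a generic $m\times n$ matrix, and $I$ is generated by
the minors of size $r+1$, with $1\leq r<\min(m,n)$.
\end{description}
Then the $h$-vector of $R$ is log-concave. In cases {\rm(i)} and
{\rm(ii)} one has
$$
h_k^2>h_{k-1}h_{k+1},\qquad 0<k<p,
$$
unless $I$ is principal, that is, unless $r=n-1$ in {\rm(i)} or $r=n-2$
in {\rm(ii)}.
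\end{theorem}

For instance, symmetric $6\times6$ matrices of rank at most $2$ give
$(1,10,55,45,15)$. When $I$ is principal the $h$-vector is $(1,\dots,1)$,
so the exception is necessary.

To our knowledge, (i) and (ii) are new, apart from special cases with
closed formulas, such as $r=1$ in (i) and $r=2$ in (ii). The $h$-vectors
themselves are known. Lattice path descriptions are due to Conca
\cite{Co}, Ghorpade and Krattenthaler \cite{GK}, and Conca and Herzog
\cite{CH}. Enright and Hunziker \cite{EH} identified them with graded
dimensions of finite-dimensional representations. In the Gorenstein cases
this gives unimodality by the usual $sl_2$ argument, but that argument
does not give log-concavity. Case (iii) is included because the proof is
the same, and we do not claim it as new. For $r=1$, Rubey \cite{Ru} proved
it even for ladders. For general $r$ the numerator is a specialized
rectangular Schur polynomial, and (iii) can be deduced from the theorem of
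Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}, together with a
lemma of Br\"and\'en, Leake and Pak \cite{BLP} on identifying variables.
In (i) and (ii) one has instead a sum over partitions with even rows or
even columns, and those results do not apply to such sums directly.

Theorem \ref{rings} follows from a statement about arbitrary totally
positive symbols. A formal series
$$
\vp(z)=\sum_{k\geq0}\vp_kz^k=e^{\sum_1^\infty t_iz^i}
$$
is a {\em P\'olya frequency series} if all minors of the Toeplitz matrix
$(\vp_{j-i})_{i,j\in\mathbb Z}$ are non-negative, where $\vp_k=0$ for
$k<0$. Examples are $1+cz$, $(1-cz)^{-1}$ and $e^{cz}$ for $c\geq0$, and
products of P\'olya frequency series. Let
$$
s_{\lb/\ka}(\vp)=\det\bigl(\vp_{\lb_i-\ka_j-i+j}\bigr)
$$
be the skew Schur polynomial evaluated at the times $t$.

\begin{theorem}\label{sums}
Let $\vp,\psi$ be P\'olya frequency series and $[\ka,\rho]$ an interval.
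The following sums over $\lb\in[\ka,\rho]$ are log-concave in $k$:
$$
\mbox{\bf(i)}\sum_{\substack{|\lb|=2k\\ \text{\rm even rows}}}
 s_{\lb/\ka}(\vp),\quad
\mbox{\bf(ii)}\sum_{\substack{|\lb|=2k\\ \text{\rm even columns}}}
 s_{\lb/\ka}(\vp),\quad
\mbox{\bf(iii)}\sum_{|\lb|=k}s_{\lb/\ka}(\vp)\,s_{\lb/\ka}(\psi).
$$
In particular, the integrals
\begin{equation}\label{integrals}
E_{O(r)}\det\vp(xM),\quad E_{Sp(r)}\det\vp(xM),\quad
E_{U(r)}\det\vp(xM)\det\psi(xM^{-1})
\end{equation}
are formal series in $x^2$ with log-concave coefficients.
\end{theorem}

\remark The algebras $\Sym(\Sym^2\mathbb C^a)$ and
$\Sym(\Lambda^2\mathbb C^a)$ are the sums of the irreducible
$GL_a$-modules indexed by partitions with even rows and with even
columns, respectively. By the Pieri rule, the summands with
$\lb\not\subset\rho$ form an ideal. Taking $\vp=(1-z)^{-a}$ and
$\ka=\emptyset$ shows that the quotient has a log-concave Hilbert
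function, for every $\rho$.

\medskip
The mechanism behind Theorem \ref{sums} is the following criterion.

\begin{theorem}\label{coupling}
Let $F$ be a positive function on an interval $L$. For $\mu\in L$ and
$i\geq1$, let $u_i(\mu)\geq0$ and $d_i(\mu)\geq0$ be numbers which are
positive exactly when $\mu+e_i\in L$ and $\mu-e_i\in L$, respectively. Put
$U=\sum_iu_i$ and $D=\sum_id_i$. Assume that, whenever $\mu$ and
$\nu=\mu+e_m$ both lie in $L$,
\begin{align}
&F(\mu)\,u_m(\mu)=F(\nu)\,d_m(\nu),\label{R1}\\
&u_i(\nu)\geq u_i(\mu),\quad d_i(\nu)\leq d_i(\mu)\qquad(i\neq m),
 \label{R2}\\
&U(\nu)\leq U(\mu),\quad D(\nu)\geq D(\mu).\label{R3}
\end{align}
Then $h_k=\sum_{\mu\in L,\,|\mu|=k}F(\mu)$ is log-concave.

Suppose moreover that $h_{k-1}h_{k+1}>0$. Then $h_k^2>h_{k-1}h_{k+1}$ if
some $\mu\in L$ of size $k-1$ has $U(\nu)<U(\mu)$ for all
$\nu=\mu+e_m\in L$, or if some $\nu\in L$ of size $k+1$ has
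$D(\nu)>D(\mu)$ for all $\mu=\nu-e_m\in L$.
\end{theorem}

Several of the ideas used here have earlier sources. Proving an inequality
by coupling two birth-and-death chains on a distributive lattice goes back
to Holley \cite{Ho}, and the link between log-concavity and monotonicity
of conditional laws goes back to Efron \cite{Ef}. The technique of
inserting times in these group integrals, and combining bilinear
identities with linear constraints, appears in Adler and van Moerbeke
\cite{AvM}, where it produces Painlev\'e equations. The inequalities of
Lemma \ref{bilinear} are special cases of the Schur positivity theorem of
Lam, Postnikov and Pylyavskyy \cite{LPP}. A different local criterion for
log-concavity on posets is the combinatorial atlas of Chan and Pak
\cite{CP}. In recent related work on longest increasing subsequences, Li
\cite{Li} uses the branching rules of Young's lattice and conditioned
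Plancherel measures.

Our results concern the full symmetric and alternating matrices. We do not
treat ladders, nor ideals cogenerated by an arbitrary minor or Pfaffian.

\medskip
Here is an {\bf outline of the paper}. Section 1 expresses the $h$-vectors
as the sums of Theorem \ref{sums}. Section 2 derives the inequalities for
Toeplitz minors, and Section 3 proves Theorem \ref{coupling}. Section 4
puts these together. The point there is that a partition with even rows
grows by two boxes at a time. We use the first box to define the upward
rate and the second to define the downward rate:
$$
u_i(\mu)=\frac{s_{(2\mu+e_i)/\ka}(\vp)}{s_{2\mu/\ka}(\vp)},\qquad
d_i(\mu+e_i)=\frac{s_{(2\mu+e_i)/\ka}(\vp)}{s_{(2\mu+2e_i)/\ka}(\vp)}.
$$
An explicit computation, needed only for strictness, is in the Appendix.

\section{Integrals over classical groups and Hilbert series}

The formulas in this section are known (see \cite{EH,CH}). We include a
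short derivation.

For $M\in U(r)$, the Cauchy identity reads
$$
\det\vp(xM)=e^{\sum_1^\infty t_ix^i\Tr M^i}
=\sum_{\lb'_1\leq r}x^{|\lb|}s_\lb(\vp)\,s_\lb(M),
$$
where the $s_\lb(M)$ are irreducible characters of $U(r)$, and hence
orthonormal. For $\lb'_1\leq r$, the average $E_{O(r)}s_\lb(M)$ is $1$ if
$\lb$ has even rows and $0$ otherwise. Likewise $E_{Sp(r)}s_\lb(M)$ is $1$
if $\lb$ has even columns and $0$ otherwise; see \cite[Ch.~VII]{Ma} or
\cite{BR}. This gives:

\begin{lemma}\label{expansion}
The coefficients of $x^{2k}$ in the three integrals \eqref{integrals} are
the three sums of Theorem \ref{sums}, with $\ka=\emptyset$ and
$\rho=(w^r)$, for any $w\geq2k$.
\end{lemma}

Next, fix $x\in(-1,1)$ and consider the M\"obius transformation
$$
T(M)=(M+x)(1+xM)^{-1}.
$$

\begin{lemma}\label{moebius}
For $G=O(r)$, $Sp(r)$ or $U(r)$, the map $T$ is a diffeomorphism of $G$.
Its Jacobian with respect to Haar measure is $(1-x^2)^{\dim G}$ times,
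respectively,
$$
\det(1+xM)^{-(r-1)},\qquad\det(1+xM)^{-(r+1)},\qquad
|\det(1+xM)|^{-2r}.
$$
\end{lemma}

\begin{proof}
The scalar map $T$ preserves the unit circle and satisfies
$T(1/z)=1/T(z)$. So $T$ preserves $U(r)$. The groups $O(r)$ and $Sp(r)$
are cut out of $U(r)$ by $M^\sigma=M^{-1}$, where
$M^\sigma=J^{-1}M^\top J$ and $J$ is the identity or the standard
alternating matrix. Since $T(M)^\sigma=T(M^\sigma)$, they are preserved
too. The inverse of $T$ is obtained by changing $x$ to $-x$.

Put $B=(1+xM)^{-1}$ and $\tilde B=(1+xM^{-1})^{-1}$. Then
$dT=(1-x^2)B\,dM\,B$, and so
$$
T(M)^{-1}dT=(1-x^2)\,\tilde B\,\xi\,B,\qquad\xi=M^{-1}dM.
$$
It remains to compute the determinant of $\xi\mapsto\tilde B\xi B$ on the
complexified Lie algebra. For $U(r)$ it is $(\det\tilde B\det B)^r$. For
the other two groups $\tilde B=B^\sigma$, so the map sends $J\xi$ to
$B^\top(J\xi)B$. The matrix $J\xi$ ranges over the alternating matrices
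for $O(r)$ and over the symmetric ones for $Sp(r)$. The determinant is
therefore $(\det B)^{r-1}$ or $(\det B)^{r+1}$. In both cases $\det B>0$,
because the non-real eigenvalues of $M$ come in conjugate pairs.
\end{proof}

\begin{proposition}\label{numerator}
In the three cases of Theorem \ref{rings}, $\sum_kh_kx^{2k}$ equals
\begin{description}
\item[(i)] $E_{O(r)}\det(1+xM)^a$, with $a=n-r+1$;
\item[(ii)] $E_{Sp(r)}\det(1+xM)^a$, with $a=n-r-1$;
\item[(iii)] $E_{U(r)}\det(1+xM)^{m-r}\det(1+xM^{-1})^{n-r}$.
\end{description}
\end{proposition}

\begin{proof}
The standard monomial bases of \cite{DP} show that the Hilbert function
does not depend on $K$, so take $K=\mathbb C$. By the two fundamental
theorems of invariant theory \cite{DP}, $R$ is the ring of $G$-invariant
polynomials in $n$ vectors of $\mathbb C^r$ in cases (i) and (ii), and in
$m$ vectors and $n$ covectors in case (iii). The entries of $X$ correspond
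to quadratic invariants. In cases (i) and (ii), the Molien--Weyl formula
therefore gives
$$
\Hilb_R(x^2)=E_G\det(1-xM)^{-n}.
$$
In case (iii) the integrand is $\det(1-xM)^{-m}\det(1-xM^{-1})^{-n}$. Now
substitute $T(M)$ for $M$, and use Lemma \ref{moebius} together with
$$
1-xT(M)^{\pm1}=(1-x^2)(1+xM^{\pm1})^{-1}.
$$
This writes $\Hilb_R(x^2)$ as a power of $1-x^2$ times the stated
integral. By Lemma \ref{expansion}, that integral is a polynomial in $x^2$
with non-negative coefficients and constant term $1$. It does not vanish
at $x=1$, so it is the $h$-polynomial.
\end{proof}

For $\vp=(1+z)^a$, the number $s_\lb(\vp)=s_{\lb'}(1^a)$ is the dimension
of a $GL_a$-module. It is positive if $\lb_1\leq a$ and zero otherwise.
Thus, in cases (i) and (ii),
\begin{equation}\label{hk}
h_k=\sum_{\lb\subset(a^r),\ |\lb|=2k}s_{\lb'}(1^a),
\end{equation}
where $\lb$ has even rows in (i) and even columns in (ii). In particular
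$p=r\lfloor a/2\rfloor$ in (i), and $p=ra/2$ in (ii).

\section{Toeplitz minors: bilinear identities and linear constraints}

In this section $\vp$ is a P\'olya frequency series and
$s_{\lb/\ka}=s_{\lb/\ka}(\vp)$. We denote by $\lb^+$ and $\lb^-$
partitions obtained from $\lb$ by adding and removing one box.

\subsection{Bilinear identities}

For finite sets $A,B\subset\mathbb Z$ of equal size, let $[A|B]\geq0$ be
the minor of $(\vp_{j-i})$ with rows $A$ and columns $B$, both in
increasing order. Choose $N$ larger than the number of rows of all
partitions involved, and put $P_\lb=\{\lb_i-i:1\leq i\leq N\}$. Then
$$
s_{\lb/\ka}=[P_\ka|P_\lb].
$$
Adding a box to $\lb$ replaces some $v\in P_\lb$ by $v+1\notin P_\lb$.

\begin{lemma}\label{bilinear}
If $i\neq j$ and $\lb$, $\lb+e_i$, $\lb+e_j$ are partitions, then
\begin{equation}\label{B1}
s_{\lb/\ka}\;s_{(\lb+e_i+e_j)/\ka}\geq
s_{(\lb+e_i)/\ka}\;s_{(\lb+e_j)/\ka}.
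\end{equation}
For any partitions $\lb,\ka$ and any $\lb^+,\ka^+$,
\begin{equation}\label{B2}
s_{\lb/\ka}\;s_{\lb^+/\ka^+}\geq s_{\lb^+/\ka}\;s_{\lb/\ka^+}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{B1}, let the two boxes correspond to $v<w$ in $P_\lb$. Then
$v<v+1<w<w+1$. Write $[c,c']$ for the minor with rows $P_\ka$ and columns
$(P_\lb\setminus\{v,w\})\cup\{c,c'\}$. The three-term Pl\"ucker relation
gives
$$
[v,w]\,[v+1,w+1]-[v+1,w]\,[v,w+1]=[v,v+1]\,[w,w+1]\geq0.
$$

In \eqref{B2}, apply the Desnanot--Jacobi identity to the matrix with rows
$P_\ka\cup P_{\ka^+}$ and columns $P_\lb\cup P_{\lb^+}$. It shows that the
left side minus the right side is
$$
[P_\ka\cup P_{\ka^+}\,|\,P_\lb\cup P_{\lb^+}]\;
[P_\ka\cap P_{\ka^+}\,|\,P_\lb\cap P_{\lb^+}]\geq0.\qedhere
$$
\end{proof}

\subsection{The linear constraints and admissible functions}

\begin{lemma}\label{linear}
The following identities hold for all values of the times:
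\begin{align}
\sum_{\lb^-}s_{\lb^-/\ka}&=\frac{\partial}{\partial t_1}s_{\lb/\ka}
 =\sum_{\ka^+}s_{\lb/\ka^+},\label{L1}\\
\sum_{\lb^+}s_{\lb^+/\ka}&=t_1\,s_{\lb/\ka}+\sum_{\ka^-}s_{\lb/\ka^-}.
 \label{L2}
\end{align}
\end{lemma}

\begin{proof}
One has $s_{\lb/\ka}=s_\ka(\tilde\partial)s_\lb$, with
$\tilde\partial=(\partial_{t_1},\frac12\partial_{t_2},\dots)$, and the
Pieri rules $t_1s_\lb=\sum s_{\lb^+}$ and
$\partial_{t_1}s_\lb=\sum s_{\lb^-}$; see \cite[I.5]{Ma}. They imply the
operator identities
$$
s_\ka(\tilde\partial)\,\partial_{t_1}=\sum_{\ka^+}s_{\ka^+}(\tilde\partial),
\qquad
[s_\ka(\tilde\partial),t_1]=\sum_{\ka^-}s_{\ka^-}(\tilde\partial).
$$
Applying these to $s_\lb$ gives \eqref{L1} and \eqref{L2}.
\end{proof}

\begin{definition}\label{admissible}
Let $f$ be a positive function on an interval $[\ka,\rho]$, extended by
zero to all other integer sequences. For $\lb\in[\ka,\rho]$, put
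$$
U_f(\lb)=\sum_i\frac{f(\lb+e_i)}{f(\lb)},\qquad
D_f(\lb)=\sum_i\frac{f(\lb-e_i)}{f(\lb)}.
$$
We call $f$ {\em admissible} if
\begin{description}
\item[(a)] $f(\lb)f(\lb+e_i+e_j)\geq f(\lb+e_i)f(\lb+e_j)$ for all
$\lb\in[\ka,\rho]$ and $i\neq j$;
\item[(b)] $U_f$ is non-increasing and $D_f$ is non-decreasing with
respect to inclusion.
\end{description}
\end{definition}

Conjugating all diagrams preserves admissibility. If $f$ is admissible,
$\lb$ and $\lb+e_m$ lie in the interval, and $i\neq m$, then
\begin{equation}\label{cross}
\frac{f(\lb+e_m+e_i)}{f(\lb+e_m)}\geq\frac{f(\lb+e_i)}{f(\lb)},\qquad
\frac{f(\lb+e_m-e_i)}{f(\lb+e_m)}\leq\frac{f(\lb-e_i)}{f(\lb)}.
\end{equation}
The first inequality is (a). The second is trivial unless $\lb+e_m-e_i$
lies in the interval. In that case so does its intersection $\lb-e_i$ with
$\lb$, and we apply (a) at $\lb-e_i$.

\begin{proposition}\label{schuradm}
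If $f(\lb)=s_{\lb/\ka}(\vp)$ is positive on $[\ka,\rho]$, then it is
admissible on $[\ka,\rho]$.
\end{proposition}

\begin{proof}
Condition (a) is trivial unless $\lb+e_i$ and $\lb+e_j$ lie in the
interval. Then so does their union, and (a) is \eqref{B1}.

Since $s_{\lb^-/\ka}=0$ unless $\lb^-\supset\ka$, identity \eqref{L1}
gives
$$
D_f(\lb)=\sum_{\ka^+}\frac{s_{\lb/\ka^+}}{s_{\lb/\ka}}.
$$
Each term is non-decreasing in $\lb$, by \eqref{B2}.

Identity \eqref{L2} gives
$$
U_f(\lb)=t_1+\sum_{\ka^-}\frac{s_{\lb/\ka^-}}{s_{\lb/\ka}}
-\sum_{\lb^+\not\subset\rho}\frac{s_{\lb^+/\ka}}{s_{\lb/\ka}}.
$$
The first sum is non-increasing, by \eqref{B2} for the pair
$\ka^-\subset\ka$. We claim that the second is non-decreasing. Let
$\lb+e_m\subset\rho$ be a partition, and let $\lb^+=\lb+e_i$ occur in the
second sum for $\lb$. Then $i\neq m$, and $\lb+e_m+e_i$ is a partition not
contained in $\rho$. It occurs in the second sum for $\lb+e_m$, and by
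\eqref{B1} its term is at least as large. Any further terms are
non-negative.
\end{proof}

\section{Birth-and-death chains and the proof of Theorem \ref{coupling}}

\subsection{The chain on two consecutive levels}

Let $L_j$ be the set of partitions of size $j$ in $L$. The values of $j$
with $L_j\neq\emptyset$ are consecutive. When $L_j$ and $L_{j+1}$ are both
non-empty, let $C_j$ be the continuous-time Markov chain on
$L_j\cup L_{j+1}$ with the jumps
$$
\mu\to\mu+e_i\ \text{ at rate }u_i(\mu)\quad(\mu\in L_j),\qquad
\nu\to\nu-e_i\ \text{ at rate }d_i(\nu)\quad(\nu\in L_{j+1}).
$$

\begin{lemma}\label{twolevel}
The unique stationary law of $C_j$ is $F/(h_j+h_{j+1})$.
\end{lemma}

\begin{proof}
This law is reversible by \eqref{R1}, so it is enough to check
irreducibility. Every element of $L_{j+1}$ is joined to an element of
$L_j$. Let $\mu\neq\tilde\mu$ be in $L_j$. Take the smallest $i$ with
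$\mu_i<\tilde\mu_i$ and the largest $l$ with $\mu_l>\tilde\mu_l$. Then
$\mu+e_i$ and $\mu+e_i-e_l$ are partitions lying between
$\mu\cap\tilde\mu$ and $\mu\cup\tilde\mu$, so they belong to $L$. The
second lies in $L_j$ and is closer to $\tilde\mu$ in the $\ell^1$ distance
than $\mu$ is. Iterating, we reach $\tilde\mu$.
\end{proof}

\subsection{The coupling}

Fix $k$ such that $L_{k-1}$ and $L_{k+1}$ are non-empty. We run $C_{k-1}$
and $C_k$ together on the finite set $S=S_-\cup S_0\cup S_+$, where
\begin{align*}
S_-&=\{(\mu,\nu)\in L_{k-1}\times L_k:\ \mu\subset\nu\},\\
S_0&=\{(\mu,\mu):\ \mu\in L_k\},\\
S_+&=\{(\mu,\nu)\in L_k\times L_{k+1}:\ \mu\subset\nu\}.
\end{align*}
For $(\mu,\nu)\in S_\pm$, write $\nu=\mu+e_m$. The jumps are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|ll}
\text{from}&\text{to}&\text{rate}&\\ \hline
(\mu,\nu)\in S_-&(\mu+e_i,\ \nu+e_i)&u_i(\mu)&(i\neq m)\\
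&(\nu,\ \nu+e_i)&u_i(\nu)-u_i(\mu)&(i\neq m)\\
&(\nu,\ \nu+e_m)&u_m(\nu)&\\
&(\nu,\ \nu)&U(\mu)-U(\nu)&\\ \hline
(\mu,\nu)\in S_+&(\mu-e_i,\ \nu-e_i)&d_i(\nu)&(i\neq m)\\
&(\mu-e_i,\ \mu)&d_i(\mu)-d_i(\nu)&(i\neq m)\\
&(\mu-e_m,\ \mu)&d_m(\mu)&\\
&(\mu,\ \mu)&D(\nu)-D(\mu)&\\ \hline
(\mu,\mu)\in S_0&(\mu-e_i,\ \mu)&d_i(\mu)&\\
&(\mu,\ \mu+e_i)&u_i(\mu)&
\end{array}
$$
By \eqref{R2} and \eqref{R3}, all rates are non-negative, and every jump
of positive rate lands in $S$.

\begin{lemma}\label{marginals}
Whatever the value of the other coordinate, the first coordinate jumps
with the rates of $C_{k-1}$, and the second with the rates of $C_k$.
\end{lemma}

\begin{proof}
This is clear on $S_0$. On $S_-$, the second coordinate jumps to $\nu+e_i$
at total rate $u_i(\nu)$, for every $i$. The first jumps to $\mu+e_i$ at
rate $u_i(\mu)$ for $i\neq m$, and to $\mu+e_m=\nu$ at total rate
$$
\sum_{i\neq m}\bigl(u_i(\nu)-u_i(\mu)\bigr)+u_m(\nu)+U(\mu)-U(\nu)
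=u_m(\mu).
$$
On $S_+$, the first coordinate jumps to $\mu-e_i$ at total rate
$d_i(\mu)$, for every $i$. The second jumps to $\nu-e_i$ at rate
$d_i(\nu)$ for $i\neq m$, and to $\nu-e_m=\mu$ at total rate
$$
\sum_{i\neq m}\bigl(d_i(\mu)-d_i(\nu)\bigr)+d_m(\mu)+D(\nu)-D(\mu)
=d_m(\nu).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{coupling}]
Since $S$ is finite, the coupled chain has a stationary law $\pi$. By
Lemma \ref{marginals}, its marginals are stationary for $C_{k-1}$ and
$C_k$, so they are given by Lemma \ref{twolevel}. Now $S_-$ is exactly the
event that the first coordinate has size $k-1$, and $S_+$ is exactly the
event that the second has size $k+1$. Hence
$$
\pi(S_-)=\frac{h_{k-1}}{h_{k-1}+h_k},\qquad
\pi(S_+)=\frac{h_{k+1}}{h_k+h_{k+1}},
$$
and therefore
\begin{equation}\label{main}
\frac{h_k^2-h_{k-1}h_{k+1}}{(h_{k-1}+h_k)(h_k+h_{k+1})}
=1-\pi(S_-)-\pi(S_+)=\pi(S_0)\geq0.
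\end{equation}
This proves log-concavity.

Both marginals have full support. So, under either of the additional
hypotheses, some state of positive $\pi$-measure jumps into $S_0$ at a
positive rate. Stationarity then forces $\pi(S_0)>0$.
\end{proof}

\section{Log-concavity for $O(r)$, $Sp(r)$ and $U(r)$ integrals}

\subsection{Sums over partitions with even rows}

\begin{proposition}\label{even}
Let $f$ be admissible on $[\ka,\rho]$. Let $\mathcal E_k$ be the set of
partitions of size $2k$ with even rows in this interval. Then
$h_k=\sum_{\lb\in\mathcal E_k}f(\lb)$ is log-concave.

If $h_{k-1}h_{k+1}>0$, the inequality at $k$ is strict under either of the
following conditions:
\begin{description}
\item[(1)] some $\lb\in\mathcal E_{k-1}$ has $U_f(\tilde\lb)<U_f(\lb)$ for
all $\tilde\lb\in\mathcal E_k$ containing it;
\item[(2)] some $\lb\in\mathcal E_{k+1}$ has $D_f(\tilde\lb)<D_f(\lb)$ for
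all $\tilde\lb\in\mathcal E_k$ contained in it.
\end{description}
The same statements hold with even columns in place of even rows.
\end{proposition}

\begin{proof}
By conjugation, it is enough to treat even rows. The set
$$
L=\{\mu:\ \ka\subset2\mu\subset\rho\}
$$
is either empty or the interval given by
$\lceil\ka_i/2\rceil\leq\mu_i\leq\lfloor\rho_i/2\rfloor$. For $\mu\in L$,
put
$$
F(\mu)=f(2\mu),\qquad
\bar u_i(\mu)=\frac{f(2\mu+e_i)}{f(2\mu)},\qquad
\bar d_i(\mu)=\frac{f(2\mu-e_i)}{f(2\mu)}.
$$
Let $u_i(\mu)=\bar u_i(\mu)$ if $\mu+e_i\in L$, and $u_i(\mu)=0$
otherwise. Let $d_i(\mu)=\bar d_i(\mu)$ if $\mu-e_i\in L$, and
$d_i(\mu)=0$ otherwise. We check the hypotheses of Theorem \ref{coupling}
for $\mu$ and $\nu=\mu+e_m$ in $L$.

\medskip
{\sl Condition \eqref{R1}}. The sequence $2\mu+e_m=2\nu-e_m$ is a
partition in $[\ka,\rho]$. So $u_m(\mu)$ and $d_m(\nu)$ are positive, and
both sides of \eqref{R1} equal $f(2\mu+e_m)$.

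\medskip
{\sl Condition \eqref{R2}}. Applying \eqref{cross} to the two steps of
$2\mu\subset2\mu+e_m\subset2\nu$ gives
\begin{equation}\label{barcross}
\bar u_i(\nu)\geq\bar u_i(\mu),\qquad\bar d_i(\nu)\leq\bar d_i(\mu)
\qquad(i\neq m).
\end{equation}
Let $i\neq m$. If $\mu+e_i\in L$, then $\nu+e_i=(\mu+e_i)\cup\nu\in L$. If
$\nu-e_i\in L$, then $\mu-e_i=(\nu-e_i)\cap\mu\in L$. Thus
\eqref{barcross} implies \eqref{R2}.

\medskip
{\sl Condition \eqref{R3}}. Note that $2\mu\pm e_i$ is a partition if and
only if $\mu\pm e_i$ is one. So $u_i(\mu)$ can differ from $\bar u_i(\mu)$
only when row $i$ of $\rho$ has room for exactly one more box. Similarly,
$d_i(\mu)$ can differ from $\bar d_i(\mu)$ only when $2\mu_i=\ka_i+1$.
Hence
\begin{equation}\label{totals}
U(\mu)=U_f(2\mu)-\sum_{i:\,2\mu_i=\rho_i-1}\bar u_i(\mu),\qquad
D(\mu)=D_f(2\mu)-\sum_{i:\,2\mu_i=\ka_i+1}\bar d_i(\mu).
\end{equation}
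An index $i$ in the first sum for $\mu$ cannot be $m$, because $\nu\in L$.
So it also occurs in the first sum for $\nu$, with a term at least as
large by \eqref{barcross}. Likewise, an index $i$ in the second sum for
$\nu$ cannot be $m$, because $\mu\in L$. So it also occurs in the second
sum for $\mu$, with a term at least as large. Together with admissibility,
this gives
\begin{align*}
U(\mu)-U(\nu)&\geq U_f(2\mu)-U_f(2\nu)\geq0,\\
D(\nu)-D(\mu)&\geq D_f(2\nu)-D_f(2\mu)\geq0.
\end{align*}
This proves \eqref{R3}. It also shows that (1) and (2) imply the two
strictness conditions of Theorem \ref{coupling}.
\end{proof}

\subsection{Proof of Theorem \ref{sums}}

Replace $\vp$ by the P\'olya frequency series $e^{\varepsilon z}\vp$ with
$\varepsilon>0$, and do the same for $\psi$. By Taylor's formula in $t_1$
and \eqref{L1}, $s_{\lb/\ka}(e^{\varepsilon z}\vp)$ is a polynomial in
$\varepsilon$ with non-negative coefficients. If $\lb\supset\ka$, its
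coefficient of degree $j=|\lb|-|\ka|$ is the number of standard tableaux
of shape $\lb/\ka$ divided by $j!$, which is positive. Since log-concavity
survives the limit $\varepsilon\to0$, we may assume that
$$
f(\lb)=s_{\lb/\ka}(\vp)\quad\text{and}\quad g(\lb)=s_{\lb/\ka}(\psi)
$$
are positive on $[\ka,\rho]$. Both are then admissible by Proposition
\ref{schuradm}, and Proposition \ref{even} gives (i) and (ii).

For (iii), apply Theorem \ref{coupling} to $L=[\ka,\rho]$ and $F=fg$, with
$$
u_i(\lb)=\frac{f(\lb+e_i)}{f(\lb)},\qquad
d_i(\lb)=\frac{g(\lb-e_i)}{g(\lb)}.
$$
Both sides of \eqref{R1} equal $f(\nu)g(\mu)$. Condition \eqref{R2} is
\eqref{cross}, and \eqref{R3} is part (b) of Definition \ref{admissible}.
The statement about the integrals follows from Lemma \ref{expansion}. \qed

\subsection{Proof of Theorem \ref{rings}}

Log-concavity follows from Proposition \ref{numerator} and Theorem
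\ref{sums}, with $\vp$ and $\psi$ powers of $1+z$.

It remains to prove strictness. The ideal $I$ is not principal when
$a\geq3$ in case (i) and when $a\geq2$ in case (ii). By Proposition
\ref{schuradm}, the function $f(\lb)=s_{\lb'}(1^a)$ in \eqref{hk} is
admissible on $[\emptyset,(a^r)]$. Let $0<k<p$. By Lemma \ref{explicit}
below, condition (1) of Proposition \ref{even} holds if some
$\lb\in\mathcal E_{k-1}$ has $\lb_r>0$. Condition (2) holds if some
$\lb\in\mathcal E_{k+1}$ has $\lb_1<a$. Such partitions exist in the
following ranges:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\text{condition (1)}&\text{condition (2)}\\ \hline
\text{(i)}&k\geq r+1&k+1\leq r\lfloor(a-1)/2\rfloor\\
\text{(ii)}&k\geq r/2+1&k+1\leq r(a-1)/2.
\end{array}
$$
In case (i) these cover all $k$ if $a\geq5$, and also if $a=3$, where
$p=r$. In case (ii) they cover all $k$ if $a\geq3$. What is left is $a=4$,
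$k=r$ in case (i), and $a=2$, $k=r/2$ in case (ii).

In both remaining cases $p=2k$. Taking complements in the rectangle
$(a^r)$ preserves $f$ and the parity condition, so $h_{k+1}=h_{k-1}$. For
$j\leq k$, the bound on the number of rows in \eqref{hk} is automatic.
Littlewood's decompositions \cite[I.5, Ex.~5]{Ma} then give
$$
h_j=\dim\Sym^j(\Lambda^2\mathbb C^4)=\binom{j+5}{5},\qquad
h_j=\dim\Sym^j(\Sym^2\mathbb C^2)=\binom{j+2}{2},
$$
in cases (i) and (ii) respectively. So $h_k>h_{k-1}=h_{k+1}$, and the
inequality is strict. \qed

\section{Appendix: The total rates in a rectangle}

\begin{lemma}\label{explicit}
Let $f(\lb)=s_{\lb'}(1^a)$ on $[\emptyset,(a^r)]$. Put $\ell_j=\lb_j+r-j$
and $A=a+r-1$, so that $0\leq\ell_j\leq A$. Then
$$
U_f(\lb)=a-(a+r)\prod_{j=1}^r\frac{\ell_j}{\ell_j+1},\qquad
D_f(\lb)=a-(a+r)\prod_{j=1}^r\frac{A-\ell_j}{A-\ell_j+1}.
$$
In particular, within the rectangle, $U_f(\tilde\lb)<U_f(\lb)$ if
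$\lb_r>0$ and $\tilde\lb\supsetneq\lb$, while $D_f(\tilde\lb)<D_f(\lb)$ if
$\lb_1<a$ and $\tilde\lb\subsetneq\lb$.
\end{lemma}

\begin{proof}
By the hook-content formula, $f(\lb)$ is a constant multiple of
$$
\frac{\prod_{i<j}(\ell_i-\ell_j)}{\prod_j\ell_j!\,(A-\ell_j)!}.
$$
Therefore
$$
\frac{f(\lb+e_j)}{f(\lb)}=\Bigl(\frac{a+r}{\ell_j+1}-1\Bigr)c_j,\qquad
c_j=\prod_{i\neq j}\frac{\ell_j+1-\ell_i}{\ell_j-\ell_i}.
$$
Both sides vanish if $\lb+e_j$ is not a partition in the rectangle. The
$c_j$ are the residues in the expansion
$$
\prod_{j=1}^r\frac{z+1-\ell_j}{z-\ell_j}=1+\sum_{j=1}^r\frac{c_j}{z-\ell_j}.
$$
Letting $z\to\infty$ and setting $z=-1$ gives, respectively,
$$
\sum_jc_j=r,\qquad
\sum_j\frac{c_j}{\ell_j+1}=1-\prod_j\frac{\ell_j}{\ell_j+1}.
$$
This proves the formula for $U_f$. The formula for $D_f$ follows from the
symmetry $\ell_j\mapsto A-\ell_{r+1-j}$, which is complementation in the
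rectangle and preserves $f$. Finally, $\lb_r>0$ means that all $\ell_j$
are positive, and $\lb_1<a$ means that all $A-\ell_j$ are positive. The
strict inequalities follow, since $y/(y+1)$ is strictly increasing for
$y\geq0$.
\end{proof}

\end{document}
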